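\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\GA}{\mathsf{GA}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\lec}{\unlhd}
\newcommand{\old}{\operatorname{old}}

\begin{document}

\title[Free algebras and coproducts in G\"odel extensions]{Free algebras and coproducts in G\"odel extensions of varieties of Heyting algebras}
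\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The G\"odel extension $\K^+$ of a variety $\K$ of Heyting algebras corresponds to the Esakia spaces whose principal upsets become chains once the part belonging to $\K$ is removed.
For every $\K$ and every distributive lattice $L$, we construct the Esakia dual of the $\K^+$-algebra free over $L$ by attaching closed chains to the dual of the $\K$-algebra free over $L$.
Carai's description of free G\"odel algebras is the case in which $\K$ is trivial.
We prove that iterating the construction from this case reaches precisely the varieties that omit some finite tower of diamonds. There are continuum many of these, and they include all varieties of finite depth.
We also describe their coproducts, determine which of them have free algebras that are bi-Heyting, and show that the optimal bound on implication depth after $k$ iterations is $3k-1$.
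\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The free algebras of a variety of Heyting algebras encode the formulas of the corresponding intermediate logic up to equivalence, and they are usually studied through their Esakia duals. Two general methods are available. The universal models of Shehtman \cite{She78} and Bellissima \cite{Bel86} describe the points of finite depth when there are finitely many generators. The step-by-step method of Ghilardi \cite{Ghi92}, extended to arbitrary distributive lattices by Almeida \cite{Alm24}, presents the whole dual as an inverse limit of iterated hyperspaces.

Much more can be said for the variety $\GA$ of G\"odel algebras, which is defined by $(p\to q)\vee(q\to p)=1$. Building on the finite case, due to Aguzzoli, Gerla, and Marra \cite{AGM08}, Carai \cite{Car24} proved that the G\"odel algebra free over a distributive lattice with Priestley dual $X$ is dual to the space $\CC(X)$ of nonempty closed chains of $X$. This also settles the subvarieties of $\GA$, which form a countable chain. Our aim is to carry the description beyond these varieties, still with no restriction on the lattice.

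To every variety $\K$ of Heyting algebras we associate a variety $\K^+$, its \emph{G\"odel extension}. The main result of Section~\ref{sec:free}, Theorem~\ref{thm:main}, computes the dual of the free $\K^+$-algebra from the dual $Y$ of the free $\K$-algebra. The new points are certain closed chains of pairs $(x,F)$, where $x\in X$ and $F$ is a closed upset of $Y$. The topology is the quotient of the Vietoris topology under an explicit reduction map. If $\K$ is trivial, then $\K^+=\GA$, no reduction takes place, and the statement becomes Carai's theorem. For other $\K$ there are two difficulties. The pair naturally attached to a point need not depend continuously on the point, and a chain of new points can converge to a point of $Y$.

Starting from the trivial variety and iterating, we obtain locally finite varieties $\R_1=\GA\subsetneq\R_2\subsetneq\cdots$ whose join is the variety $\HA$ of all Heyting algebras. We say that their subvarieties have \emph{finite rank}. In Section~\ref{sec:rank} we prove that a variety has finite rank iff it omits some finite tower of diamonds. These towers generate the variety of diamond algebras of \cite{BBMS21}. So the iteration describes the free algebras of every variety that does not contain this single locally finite variety. Coproducts are treated in Section~\ref{sec:coproducts}.

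Carai also showed that free G\"odel algebras are bi-Heyting algebras. In Section~\ref{sec:bi} we prove that $\GA$, the variety of boolean algebras, and the trivial variety are the only varieties of finite rank with this property.

Section~\ref{sec:step} concerns the number of steps that the step-by-step method needs. A variety is \emph{$d$-uniform} if every term is equivalent in it to one with at most $d$ nested implications. Shehtman \cite{She16} proved that $\GA$ and the varieties of finite depth are $d$-uniform for some $d$. Almeida \cite{Alm26} axiomatized $d$-uniformity for $d\le3$ and found a locally finite variety that is not $d$-uniform for any $d$. We show that $\R_k$ is $(3k-1)$-uniform but not $(3k-2)$-uniform. Shehtman's conclusion therefore holds for every variety that omits a tower.

Several of the ideas we use have earlier sources. The operation $\K\mapsto\K^+$ is a product of varieties of the kind studied by K\"ohler \cite{Koh75,Koh78} for Brouwerian algebras and semilattices, and it is analogous to Hosoi's operator $\Delta$ \cite{Hos67}, with a chain in place of a point. The pairs $(x,F)$ come from universal models. The auxiliary space in Lemma~\ref{lem:wreath} is modeled on the wreath products used for product varieties of groups. Carai's theorem is an ingredient of our proof.

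\section{Preliminaries on Priestley and Esakia dualities}\label{sec:prelim}

In this section we fix the notation and collect the results we need. We refer to \cite{Esa19,GvG24} for duality theory and to \cite{CZ97} for intermediate logics.

Distributive lattices are bounded, and the empty set counts as a chain. We write $X^*$ for the lattice of clopen upsets of a Priestley space $X$. The order of $X$ is closed, so the closure of a chain is a chain. If $F\subseteq X$ is closed, then so are $\up F$ and $\down F$, and $F$ has minimal and maximal elements unless it is empty. Every closed upset is an intersection of clopen upsets.

An \emph{Esakia space} is a Priestley space in which the downset of each clopen set is clopen. A \emph{p-morphism} is a map with $f[\up z]=\up f(z)$ for all $z$, and an \emph{Esakia morphism} is a continuous p-morphism. Under Esakia duality, the quotients of $Z^*$ correspond to the closed upsets of $Z$.

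Let $\K$ be a variety of Heyting algebras. A \emph{$\K$-space} is an Esakia space $Z$ with $Z^*\in\K$. For any Esakia space $Z$, let $Z_\K$ be the intersection of the sets $t(U_1,\dots,U_n)$, where $U_1,\dots,U_n\in Z^*$ and $t=1$ ranges over a set of axioms of $\K$. This is the largest closed upset of $Z$ that is a $\K$-space, so it does not depend on the axioms. In particular, $z\in Z_\K$ iff $\up z$ is a $\K$-space. Every Esakia morphism $Z\to Z'$ maps $Z_\K$ into $Z'_\K$.

We denote by $\F_\K(X)$ the Esakia dual of the $\K$-algebra free over the lattice $X^*$. It comes with a continuous order-preserving map $m\colon\F_\K(X)\to X$ and is characterized by the following property. For every $\K$-space $Z$ and continuous order-preserving $f\colon Z\to X$, there is a unique Esakia morphism $g\colon Z\to\F_\K(X)$ with $m\circ g=f$. We call $g$ the \emph{lift} of $f$ and $m(z)$ the \emph{label} of $z$. If $\K\subseteq\K'$, this property identifies $\F_\K(X)$ with $\F_{\K'}(X)_\K$. The $\K$-algebra free over a set $S$ is dual to $\F_\K(\two^S)$, where $\two$ is the two-element chain.

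A \emph{bisimulation} on $\F_\K(X)$ is a relation $B$ such that, whenever $u\mathrel Bv$, we have $m(u)=m(v)$, each $u'\ge u$ satisfies $u'\mathrel Bv'$ for some $v'\ge v$, and each $v'\ge v$ satisfies $u'\mathrel Bv'$ for some $u'\ge u$. No topological condition is imposed on $B$.

\begin{lemma}\label{lem:bisim}
If $B$ is a bisimulation on $\F_\K(X)$ and $u\mathrel Bv$, then $u=v$.
\end{lemma}

\begin{proof}
The clopen upsets that separate no pair in $B$ form a Heyting subalgebra. It contains the generators $m^{-1}[U]$ with $U\in X^*$, and hence all clopen upsets. These separate points.
\end{proof}

The closed subsets of a Stone space, including $\varnothing$, form a Stone space under the \emph{Vietoris topology}. It is generated by the clopen sets $\Box V=\{F\mid F\subseteq V\}$ and $\Diamond V=\{F\mid F\cap V\ne\varnothing\}$ with $V$ clopen. Let $\CC(X)$ be the subspace of nonempty closed chains of $X$. For $c\in C\in\CC(X)$ we put $C^c=C\cap\up c$, and we write $C\lec D$ if $D=C^c$ for some $c\in C$.

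\begin{theorem}[{\cite[Sec.~3]{Car24}}]\label{thm:carai}
For every Priestley space $X$, the space $(\CC(X),\lec)$ is an Esakia space whose principal upsets are chains, and $\min\colon\CC(X)\to X$ is continuous and order preserving. With this map as labeling, $\CC(X)$ is $\F_\GA(X)$.
\end{theorem}

\section{Free algebras in G\"odel extensions}\label{sec:free}

In this section we define $\K^+$ and construct $\F_{\K^+}(X)$ from $\F_\K(X)$.

\begin{definition}
The \emph{G\"odel extension} $\K^+$ of $\K$ is the variety of Heyting algebras axiomatized by the identities
\[
(p\to(q\vee s))\vee(q\to(p\vee t))=1,
\]
where $s=1$ and $t=1$ hold in $\K$, the terms $s,t$ have no common variable, and $p,q$ are distinct variables occurring in neither.
\end{definition}

\begin{lemma}\label{lem:plus}
If $Z$ is an Esakia space, then $Z_{\K^+}=\{z\in Z\mid \up z\setminus Z_\K\text{ is a chain}\}$. In particular, $\K\subseteq\K^+$.
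\end{lemma}

\begin{proof}
Under a given valuation, the displayed term fails at $z$ iff there are $a,b\ge z$ such that $a$ satisfies $p$ but neither $q$ nor $s$, and $b$ satisfies $q$ but neither $p$ nor $t$. Such points are incomparable and lie outside $Z_\K$.

Conversely, let $a,b\in\up z\setminus Z_\K$ be incomparable. Choose terms $s,t$ valid in $\K$, in disjoint variables, and a valuation refuting $s$ at $a$ and $t$ at $b$. Priestley separation provides suitable values for $p$ and $q$.
\end{proof}

For the rest of the section we fix $\K$ and a Priestley space $X$. We put $W=\F_{\K^+}(X)$ and $Y=\F_\K(X)=W_\K$. The definitions below involve only $X$, $Y$, and $m\colon Y\to X$. The space $W$ is used to prove their properties.

\begin{definition}
Let $P$ be the set of pairs $c=(x_c,F_c)$, where $x_c\in X$ and $F_c$ is a possibly empty closed upset of $Y$ with $m[F_c]\subseteq\up x_c$. We give $P$ the topology induced by the product of $X$ with the Vietoris space of $Y$, and we set
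\[
c\le d\iff x_c\le x_d\ \text{ and }\ F_c\supseteq F_d.
\]
The pairs $(m(y),\up y)$ with $y\in Y$ are called \emph{principal}. For $C\in\CC(P)$ we write $(x_C,F_C)$ for the least element of $C$.
\end{definition}

\begin{lemma}
$P$ is a Priestley space.
\end{lemma}

\begin{proof}
Suppose that a closed set $F\subseteq Y$ is not an upset. Then some clopen $V$ is disjoint from $F$ and meets $\up F$, and $\Box(Y\setminus V)\cap\Diamond\down V$ is a neighborhood of $F$ containing no upset. Suppose next that $y\in F$ and $x\nleq m(y)$. Take $U\in X^*$ containing $x$ but not $m(y)$. Then $U\times\Diamond m^{-1}[X\setminus U]$ is a neighborhood of $(x,F)$ disjoint from $P$. So $P$ is closed in the product, and hence compact.

If $c\nleq d$, then $c$ is separated from $d$ by a clopen upset of the form $\{e\mid x_e\in U\}$ with $U\in X^*$, or of the form $\{e\mid F_e\subseteq V\}$ with $V$ clopen in $Y$.
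\end{proof}

We think of $C\in\CC(P)$ as a chain placed below $Y$, in which $c$ has label $x_c$ and lies below the points of $F_c$.

\begin{lemma}\label{lem:wreath}
There is a continuous order-preserving map $g\colon\CC(P)\to W$ such that, for every $C\in\CC(P)$,
\begin{equation}\label{eq:up}
m(g(C))=x_C\qquad\text{and}\qquad\up g(C)=\{g(C^c)\mid c\in C\}\cup F_C.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the topological sum of $\CC(P)$ and $Y$. We keep the orders of the two summands and add the relations $C\le y$ for $y\in F_C$. This gives a partial order on the compact space $Z$.

By Theorem~\ref{thm:carai}, the map $C\mapsto(x_C,F_C)$ is continuous and order preserving. So the following are clopen upsets of $Z$: the clopen upsets $U$ of $Y$, the sets $U\cup\{C\mid F_C\subseteq U\}$ for such $U$, and the sets $\mathcal U\cup Y$ with $\mathcal U\in\CC(P)^*$. They verify the Priestley separation axiom. The downset of a clopen subset of $\CC(P)$ is the same in $Z$ as in $\CC(P)$. The downset of a clopen $V\subseteq Y$ is the union of its downset in $Y$ with $\{C\mid F_C\cap V\neq\varnothing\}$. Both are clopen, so $Z$ is an Esakia space.

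We have $Y\subseteq Z_\K$, and $\up z\setminus Y$ is a chain for every $z\in Z$. Thus $Z$ is a $\K^+$-space by Lemma~\ref{lem:plus}. Label $C$ by $x_C$ and $y$ by $m(y)$. This labeling is continuous and order preserving, so it has a lift $g\colon Z\to W$. By uniqueness of lifts, $g$ is the inclusion on $Y$. Since $g$ is a p-morphism, \eqref{eq:up} follows.
\end{proof}

Some chains only reproduce points that are already in $Y$. We now single them out.

\begin{definition}\label{def:reduced}
A chain $C\in\CC(P)$ is \emph{old} if there is a map $\varphi\colon C\to Y$ such that
\[
m(\varphi(c))=x_c\qquad\text{and}\qquad\up\varphi(c)=\varphi[C^c]\cup F_c\qquad\text{for all }c\in C.
\]
Let $\old(C)=\{c\in C\mid C^c\text{ is old}\}$. We call $C$ \emph{reduced} if either $\old(C)=\varnothing$, or $\old(C)=\{t\}$ where $t=\max C$ is principal and is not an isolated point of $C$.
\end{definition}

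\begin{lemma}\label{lem:old}
A chain $C$ is old iff $g(C)\in Y$, and then $\varphi(c)=g(C^c)$ for all $c\in C$. For every $C\in\CC(P)$, the set $\old(C)$ is a closed upset of $C$.
\end{lemma}

\begin{proof}
If $g(C)\in Y$, then $c\mapsto g(C^c)$ takes values in the upset $Y$, and it has the required properties by \eqref{eq:up}. Conversely, let $\varphi$ be given. By \eqref{eq:up}, the pairs $(g(C^c),\varphi(c))$ together with the identity relation form a bisimulation on $W$. So $g(C^c)=\varphi(c)\in Y$ by Lemma~\ref{lem:bisim}.

The map $c\mapsto C^c$ is the inverse of the continuous bijection $\min$ from the compact set $\{D\mid C\lec D\}$ onto $C$, so it is continuous. Hence $\old(C)$ is the preimage of the closed upset $Y$ under the continuous order-preserving map $c\mapsto g(C^c)$.
\end{proof}

For an old chain $C$, we may therefore write $y_C=\varphi(\min C)$. If $t=(m(y),\up y)$ is principal, then $\{t\}$ is old and $y_{\{t\}}=g(\{t\})=y$.

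\begin{definition}\label{def:E}
Let $\E(Y)$ be the disjoint union of $Y$ and the set of reduced chains of $P$. We extend the order and the labeling of $Y$ by
\[
C\le D\iff C\lec D,\qquad C\le y\iff y\in F_C,\qquad m(C)=x_C,
\]
with no point of $Y$ below a chain. The \emph{reduction} $\rho(C)$ of $C\in\CC(P)$ is defined as follows.
\begin{enumerate}
\item If $\old(C)=\varnothing$, then $\rho(C)=C$.
\item If $\old(C)=C$, then $\rho(C)=y_C$.
\item Otherwise, let $y=y_{\old(C)}$. Then $\rho(C)$ is the closure in $P$ of
\[
\{(x_c,F_c\cup\up y)\mid c\in C\setminus\old(C)\}.
\]
\end{enumerate}
\end{definition}

In the third case, $\old(C)=C^d$ for its least element $d$, so $\old(C)$ is an old chain and $y$ is defined. That $\rho(C)$ is reduced will follow from the next two lemmas.

Define an order-preserving map $\lambda\colon W\to P$ by $\lambda(u)=(m(u),\up u\cap Y)$. It need not be continuous. The key point is that it is continuous on the closure of each chain $\up z\setminus Y$.

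\begin{lemma}\label{lem:point}
Let $z\in W\setminus Y$, and let $C_z$ be the closure of $\lambda[\up z\setminus Y]$ in $P$. Then $C_z$ is a reduced chain and $g(C_z)=z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plus}, $\up z\setminus Y$ is a chain. Its closure $D$ is a closed chain contained in $\up z$. A point of $D\cap Y$ is comparable with each point of $\up z\setminus Y$ and lies below none of them, since $Y$ is an upset. It is therefore an upper bound of $\up z\setminus Y$, and hence of $D$. Thus $D\cap Y\subseteq\{\max D\}$.

We show that $\lambda$ is continuous on $D$. Let $V$ be clopen in $Y$. It suffices to prove that the closed set
\[
D\cap\down V=\{u\in D\mid F_{\lambda(u)}\cap V\ne\varnothing\}
\]
is open in $D$. Let $u\in D$ and $u\le y\in V$. If $y\in D$, then $y=\max D$ and $D\subseteq\down V$. Otherwise, $y$ lies outside the closed set $D\cup(Y\setminus V)$, so it has a clopen neighborhood $V'$ in $W$ disjoint from this set. Then $\down V'$ is a clopen neighborhood of $u$. If $u'\in D\cap\down V'$, pick $v\in V'$ above $u'$. We have $v\in\up z\setminus D\subseteq Y$, and so $v\in V$. Hence $D\cap\down V'\subseteq\down V$, as required.

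It follows that $C_z=\lambda[D]\in\CC(P)$. Write $C=C_z$ and let $u\in D$. Since $D$ is a chain and $\lambda$ is order preserving, $C^{\lambda(u)}=\lambda[D\cap\up u]$. Moreover, $\up u=(D\cap\up u)\cup F_{\lambda(u)}$. Comparing with \eqref{eq:up}, we see that the pairs $(u,g(C^{\lambda(u)}))$ with $u\in D$, together with the identity relation, form a bisimulation. Thus
\[
g(C^{\lambda(u)})=u\qquad\text{for all }u\in D.
\]
Taking $u=z$ gives $g(C)=z$. The equality also shows that $\lambda\colon D\to C$ is injective, and hence a homeomorphism. By Lemma~\ref{lem:old} it gives $\old(C)=\lambda[D\cap Y]$. If this set is nonempty, it consists of $\lambda(\max D)=\max C$ with $\max D\in Y$. This pair is principal. It is not isolated in $C$, because $\max D$ lies in the closure of $D\setminus Y$. So $C$ is reduced.
\end{proof}

We can now define $\chi\colon W\to\E(Y)$ by $\chi(y)=y$ for $y\in Y$ and $\chi(z)=C_z$ for $z\notin Y$.

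\begin{lemma}\label{lem:rho}
We have $\chi\circ g=\rho$, and $\rho(C)=C$ for every reduced chain $C$.
\end{lemma}

\begin{proof}
If $C$ is old, then $g(C)=y_C=\rho(C)$. Otherwise $z=g(C)\notin Y$. By \eqref{eq:up} and Lemma~\ref{lem:old},
\[
\up z\setminus Y=\{g(C^c)\mid c\in C\setminus\old(C)\},
\]
and for each such $c$,
\begin{equation}\label{eq:lambda}
\lambda(g(C^c))=\bigl(x_c,\ F_c\cup\{g(C^d)\mid d\in\old(C)\}\bigr).
\end{equation}
If $\old(C)=\varnothing$, this pair is $c$, and so $C_z=C$. If $\old(C)\ne\varnothing$, put $y=y_{\old(C)}$. Then $\up y=\{g(C^d)\mid d\in\old(C)\}\cup F_{\old(C)}$ and $F_{\old(C)}\subseteq F_c$. So the pair in \eqref{eq:lambda} is $(x_c,F_c\cup\up y)$. In both cases $C_z=\rho(C)$.

Finally, let $C$ be reduced with $\old(C)=\{t\}$ and $t=(m(y),\up y)$. Then $\up y\subseteq F_c$ for all $c\in C$. Hence $\rho(C)$ is the closure of $C\setminus\{t\}$, which is $C$.
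\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\K$ be any variety of Heyting algebras, $L$ any distributive lattice, $X$ its Priestley dual, and $Y=\F_\K(X)$. Then $\rho$ maps $\CC(P)$ onto $\E(Y)$. With the quotient topology induced by $\rho$, the poset $\E(Y)$ is an Esakia space, and $\E(Y)^*$ is the $\K^+$-algebra free over $L\cong X^*$ via $U\mapsto m^{-1}[U]$.
\end{theorem}

\begin{proof}
We show that $\chi$ is a label-preserving isomorphism of ordered spaces. It is injective by Lemma~\ref{lem:point} and surjective by Lemma~\ref{lem:rho}. Its inverse agrees with $g$ on reduced chains, so it preserves labels by \eqref{eq:up}.

The map $g\colon\CC(P)\to W$ is onto, because $g(C_z)=z$ for $z\notin Y$ and $g(\{(m(y),\up y)\})=y$ for $y\in Y$. As a continuous surjection between compact Hausdorff spaces, it is a quotient map. Since $\rho=\chi\circ g$, the map $\rho$ is onto and $\chi$ is a homeomorphism.

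It remains to compare the orders. The set $Y$ is an upset on both sides. Let $C$ be reduced. If $\old(C)=\{t\}$, then $g(\{t\})\in F_t\subseteq F_C$. So \eqref{eq:up} gives $\up g(C)\cap Y=F_C$ in all cases. The remaining points of $\up g(C)$ are the $g(C^c)$ with $c\notin\old(C)$. Each such $C^c$ is reduced. Indeed, $\old(C^c)=\old(C)$, and if this set is $\{t\}$, then $C^c$ contains the neighborhood $C\setminus\down c$ of $t$ in $C$. As $g$ is injective on reduced chains, a reduced $D$ satisfies $g(C)\le g(D)$ iff $C\lec D$.
\end{proof}

\begin{example}
If $\K$ is trivial, then $\K^+=\GA$ by Lemma~\ref{lem:plus}, while $Y=\varnothing$ and $P\cong X$. No chain is old and $\rho$ is the identity. So $\E(\varnothing)=\CC(X)$, as in Theorem~\ref{thm:carai}.
\end{example}

\begin{example}
The second alternative in the definition of a reduced chain does occur. Let $\K$ be the variety of boolean algebras and let $X$ be the ordinal $\omega+1$ with its order topology. Then $Y$ is the space $X$ ordered by equality. The closed chain $C=\{(x,\{\omega\})\mid x\in X\}$ has a principal, nonisolated greatest element. If $C^c$ is old, then $\omega\in\up\varphi(c)$, which forces $x_c=\omega$. Hence $C$ is reduced.
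\end{example}

\section{Varieties of finite rank}\label{sec:rank}

In this section we iterate Theorem~\ref{thm:main} and determine the varieties reached in this way.

\begin{definition}
Let $\R_0$ be the trivial variety and $\R_{k+1}=\R_k^+$. For an Esakia space $Z$ we abbreviate $Z_{\R_k}$ to $Z_k$, so that
\[
Z_0=\varnothing,\qquad Z_{k+1}=\{z\in Z\mid\up z\setminus Z_k\text{ is a chain}\}.
\]
The \emph{rank} of $z$ is the least $k$ with $z\in Z_k$, and the \emph{rank} of a variety $\K$ is the least $k$ with $\K\subseteq\R_k$. The rank is infinite if there is no such $k$.
\end{definition}

On finite trees the rank is the Horton--Strahler number. The rank of $z$ depends only on $\up z$, is not raised by Esakia morphisms, and is at most the depth of $z$. So every variety of finite depth has finite rank, and there are continuum many of these (see \cite[Ch.~11]{CZ97}). Since $\HA$ is generated by its finite members, it is the join of the $\R_k$. Already $\R_2$ has unbounded depth and unbounded width.

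By Theorem~\ref{thm:main}, $\F_{\R_k}(X)$ is the space $\E^k(\varnothing)$ obtained by applying $\E$ to the empty space $k$ times. Here reducedness can be read off the greatest element of a chain, unless that element is a principal limit point.

\begin{proposition}\label{prop:top}
Let $k\ge1$, $Y=\F_{\R_k}(X)$, $C\in\CC(P)$, and $t=\max C$. Then $\old(C)=\varnothing$ iff $F_t\setminus Y_{k-1}$ is not a chain. If $X$ is finite, then $Y$ is finite, and the reduced chains are exactly the nonempty chains of $P$ satisfying this condition. In particular, each $\R_k$ is locally finite.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:old}, $\old(C)=\varnothing$ iff the point $z=g(\{t\})$ has rank greater than $k$. Since $\up z=\{z\}\cup F_t$, this happens iff $F_t\setminus Y_{k-1}$ is not a chain. If $X$ and $Y$ are finite, then $P$ and $\E(Y)$ are finite and every point of $P$ is isolated. The remaining claims follow by induction on $k$.
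\end{proof}

\begin{example}
Let $X=\two$. Then $\F_{\R_1}(X)$ consists of $a=\{1\}$, $b=\{0,1\}$, and $c=\{0\}$, with $b<a$. The only pairs whose second entry is not a chain are $p=(0,\{a,c\})$ and $q=(0,\{a,b,c\})$. So $\F_{\R_2}(X)$ has the three further points $\{p\}$, $\{q\}$, and $\{q,p\}$. The six points form an upset of the Rieger--Nishimura ladder.
\end{example}

\begin{definition}
The \emph{tower} $T_0$ consists of one point $w_0$. The tower $T_h$ is obtained by placing two incomparable points $a_h,b_h$ below all of $T_{h-1}$, and then a least element $w_h$ below these.
\end{definition}

Thus $T_1$ is the four-element diamond, and $w_h$ has rank $h+1$. We show that, conversely, large rank forces a high tower.

\begin{lemma}\label{lem:antichain}
Let $r,n\ge1$, and let $z_1,\dots,z_n$ be points of rank at least $r+n$ in a finite poset. Then there are disjoint sets $A,B$ such that $A\cup B$ is an antichain of at most $2n$ points, each of rank at least $r$, and $z_i\in\down A\cap\down B$ for all $i$.
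\end{lemma}

\begin{proof}
We use induction on $n$. Suppose that, for some $i\ne j$, the points $z_i,z_j$ have a common upper bound of rank at least $r+n-1$. Then we replace them by this upper bound and apply the induction hypothesis.

Otherwise, choose for each $i$ incomparable points $u_i,v_i\ge z_i$ of rank at least $r+n-1$. If $i\neq j$, no point of $\{u_i,v_i\}$ is below or equal to a point of $\{u_j,v_j\}$, since the latter would be a common upper bound of $z_i$ and $z_j$. So $A=\{u_1,\dots,u_n\}$ and $B=\{v_1,\dots,v_n\}$ are as required.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $\nu(h,n)=(2^h-1)n+h+1$. If $z_1,\dots,z_n$ are points of rank at least $\nu(h,n)$ in a finite poset $Q$, then some p-morphism $Q\to T_h$ sends every $z_i$ to $w_h$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being clear. Let $h\ge1$ and $r=\nu(h-1,2n)+1$. Then $\nu(h,n)=r+n$, so Lemma~\ref{lem:antichain} provides sets $A$ and $B$. Each $u\in A\cup B$ has rank at least $r\ge2$. Hence $\up u\setminus Q_{r-2}$ is not a chain, and it contains a point $u'>u$ of rank at least $r-1$. By the induction hypothesis, there is a p-morphism $f\colon Q\to T_{h-1}$ sending every $u'$ to $w_{h-1}$. Define
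\[
f'(z)=\begin{cases}
w_h&\text{if }z\in\down A\cap\down B,\\
a_h&\text{if }z\in\down A\setminus\down B,\\
b_h&\text{if }z\in\down B\setminus\down A,\\
f(z)&\text{otherwise.}
\end{cases}
\]
This map is order preserving, and it agrees with $f$ on the upset $Q\setminus\down(A\cup B)$. Since $A\cup B$ is an antichain, each $u'$ lies in this upset, and so $f'[\up u']=T_{h-1}$. As $A$ and $B$ are also disjoint, $f'$ sends $A$ to $a_h$ and $B$ to $b_h$. It follows that $f'[\up z]=\up f'(z)$ for the points of $\down(A\cup B)$ as well. Finally, $f'(z_i)=w_h$ for all $i$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
A variety $\K$ of Heyting algebras has finite rank iff $T_h^*\notin\K$ for some $h$. In that case $\K\subseteq\R_k$ for $k=2^h+h-1$. Consequently, for every Priestley space $X$, the space $\F_\K(X)$ is the closed upset $\E^k(\varnothing)_\K$ of $\E^k(\varnothing)$.
\end{theorem}

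\begin{proof}
Since $T_k^*\notin\R_k$, a variety of finite rank omits a tower. Conversely, let $k=2^h+h-1$ and suppose that $\K\nsubseteq\R_k$. We show that $T_h^*\in\K$.

There is a $\K$-space $Z$ such that $Z^*$ is finitely generated and $Z_k\ne Z$. The quotient $(Z_k)^*$ of $Z^*$ is finite by Proposition~\ref{prop:top}. A congruence of finite index on a finitely generated algebra of finite signature is finitely generated. So the corresponding filter of $Z^*$ is principal, which means that $Z_k$ is clopen. Let $z$ be a maximal point of the nonempty closed set $Z\setminus Z_k$. Then $\up z\subseteq\{z\}\cup Z_k$ is a finite $\K$-space, and $z$ has rank at least $k+1=\nu(h,1)$. By Lemma~\ref{lem:tower}, there is a p-morphism from $\up z$ onto $T_h$. Hence $T_h^*\in\K$.

The last claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For a variety $\K$ of infinite rank, the iteration still describes all the points of finite rank in $\F_\K(X)$, because $\F_\K(X)_k=\E^k(\varnothing)_\K$. This applies in particular to the Heyting algebra free over any distributive lattice.
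\end{remark}

\section{Coproducts}\label{sec:coproducts}

In this section we extend the description of coproducts of G\"odel algebras in \cite[Sec.~4]{Car24} to every variety of the form $\K^+$. Let $\{Z^i\mid i\in I\}$ be a family of $\K^+$-spaces. Let $X$ be their cartesian product, with projections $\pi_i$, and let $Y=\F_\K(X)$.

\begin{definition}
The subspace $\bigotimes_iZ^i$ of $\E(Y)$ consists of:
\begin{enumerate}
\item the points $y\in Y$ such that $\pi_i[m[\up u]]=\up\pi_i(m(u))$ for all $u\ge y$ and $i\in I$;
\item the reduced chains $C$ such that every point of $F_C$ satisfies (1) and
\[
\pi_i\bigl[\{x_d\mid d\in C^c\}\cup m[F_c]\bigr]=\up\pi_i(x_c)\qquad\text{for all }c\in C\text{ and }i\in I.
\]
\end{enumerate}
\end{definition}

\begin{theorem}
The space $\bigotimes_iZ^i$ is dual to the coproduct of the algebras $(Z^i)^*$ in $\K^+$. If these algebras lie in a subvariety $\K'$ of $\K^+$, then their coproduct in $\K'$ is dual to $(\bigotimes_iZ^i)_{\K'}$.
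\end{theorem}

\begin{proof}
Identify $\E(Y)$ with $W$ and put $p_i=\pi_i\circ m$. Let $N$ be the set of $u\in W$ with $p_i[\up u]\neq\up p_i(u)$ for some $i$. By \eqref{eq:up}, $\bigotimes_iZ^i=W\setminus\down N$. Since $p_i[\up u]$ is a closed subset of $\up p_i(u)$, the set $N$ is the union of the clopen sets $p_i^{-1}[\down V]\setminus\down p_i^{-1}[V]$, where $i\in I$ and $V$ is clopen in $Z^i$. Hence $\down N$ is open. So $\bigotimes_iZ^i$ is a closed upset of $W$, and each $p_i$ is an Esakia morphism on it.

Let $f_i\colon Z\to Z^i$ be Esakia morphisms from a $\K^+$-space, and let $f\colon Z\to W$ be the lift of $(f_i)_{i\in I}$. Then $p_i[\up f(z)]=f_i[\up z]=\up p_i(f(z))$ for all $z$ and $i$. Thus the upset $f[Z]$ misses $N$, and so $f[Z]\subseteq\bigotimes_iZ^i$. Uniqueness of lifts shows that $f$ is the only Esakia morphism into $\bigotimes_iZ^i$ with $p_i\circ f=f_i$ for all $i$. If $Z$ is a $\K'$-space, then $f$ takes values in $(\bigotimes_iZ^i)_{\K'}$.
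\end{proof}

\section{Free algebras as bi-Heyting algebras}\label{sec:bi}

A Heyting algebra is \emph{bi-Heyting} if for all $a,b$ there is a least element $a\leftarrow b$ such that $a\le b\vee(a\leftarrow b)$. By \cite[Sec.~5]{Car24}, a subvariety of $\GA$ has a bi-Heyting free algebra over an infinite set iff it is trivial, boolean, or $\GA$. In this section we show that no further examples of finite rank exist. A \emph{$\K$-frame} is a finite $\K$-space with a least element, called its \emph{root}.

\begin{lemma}\label{lem:extension}
Let $\K$ be locally finite, and suppose that its free algebra over an infinite set $S$ is bi-Heyting. Let $M,Q$ be $\K$-frames, $a\in M$, and $f\colon Q\to\up a$ an onto p-morphism. Then $Q$ is an upset of a $\K$-frame $N$ such that $f$ extends to an onto p-morphism $N\to M$.
\end{lemma}

\begin{proof}
For finite $S'\subseteq S$, let $A(S')$ be the subalgebra generated by $S'$. We claim that it is closed under $\leftarrow$. Let $b,c\in A(S')$ and $d=b\leftarrow c$, and choose a finite $S''\supseteq S'$ with $d\in A(S'')$. Take a permutation of $S$ that fixes $S'$ pointwise and moves $S''\setminus S'$ outside $S''$. The induced automorphism $\sigma$ fixes $b$ and $c$, and hence $d$. The endomorphism that fixes $S''$ and sends all other generators to $1$ fixes $d$ and maps $\sigma(d)$ into $A(S')$. So $d\in A(S')$.

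Now choose $S'$ so that $M^*$ is a quotient of $A(S')$. The homomorphism $A(S')\to M^*\to Q^*$ induced by $f$ extends to a surjection $A(S'')\to Q^*$ for some finite $S''\supseteq S'$. Let $\pi\colon Y''\to Y'$ be the dual of the inclusion $A(S')\subseteq A(S'')$. Then $M$ is an upset of $Y'$, $Q$ is an upset of $Y''$, and $\pi$ extends $f$.

In the algebra of upsets of a finite poset, $U\leftarrow V=\up(U\setminus V)$. By the claim, $\pi^{-1}$ preserves $\leftarrow$. Applying this to $U=\up x$ and $V=U\setminus\{x\}$, where $x$ is the root of $M$, we obtain $\pi^{-1}[\up x]=\up\pi^{-1}[x]$. So the root of $Q$ lies above some $z$ with $\pi(z)=x$. Take $N=\up z$.
\end{proof}

\begin{theorem}
Let $\K$ be a variety of finite rank and $S$ an infinite set. The $\K$-algebra free over $S$ is bi-Heyting iff $\K$ is trivial, the variety of boolean algebras, or $\GA$.
\end{theorem}

\begin{proof}
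In view of the result quoted above, we assume that $\K$ has rank $k\ge2$ and that the free algebra is bi-Heyting, and we derive a contradiction. By local finiteness, there is a $\K$-frame $Q$ whose root has rank $k$.

The \emph{fork} consists of a root and two maximal points. We use two standard facts (see \cite[Ch.~9]{CZ97}). Since $\K\nsubseteq\GA$, the fork or the diamond $T_1$ is a $\K$-frame. If the fork is not a $\K$-frame, then every $\K$-frame has a greatest element. Let $M$ be the fork if it is a $\K$-frame, and the diamond otherwise. Let $a,b$ be the two incomparable points of $M$.

There is an onto p-morphism $Q\to\up a$. For the fork it is constant. For the diamond it sends $\max Q$ to $\max M$ and all other points to $a$. Lemma~\ref{lem:extension} extends it to an onto p-morphism $f\colon N\to M$. In the case of the diamond, we collapse the upset $f^{-1}[\max M]$ to a point. This upset meets $Q$ only in $\max Q$, so the resulting $\K$-frame still contains $Q$ as an upset and maps onto $M$. We keep the names $N$ and $f$. In either case, if $b'$ is maximal in $f^{-1}[b]$, then $\up b'\cong\up b\cong\up a$.

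A second application of Lemma~\ref{lem:extension}, now to $Q\to\up b'$, gives a $\K$-frame $N'$ and an onto p-morphism $f'\colon N'\to N$. Let $v$ be the root of the new copy of $Q$, and let $u$ be an $f'$-preimage of the root of the first copy. Both have rank at least $k$. They are incomparable because $f(f'(u))=a$ and $f(f'(v))=b$. So the root of $N'$ has rank greater than $k$, a contradiction.
\end{proof}

\section{Comparison with the step-by-step method}\label{sec:step}

The \emph{depth} of a term is the maximal number of nested implications in it. The $d$-th stage of the step-by-step construction corresponds to the terms of depth at most $d$, so $d$-uniformity says that $d$ stages suffice. In this section we use Theorem~\ref{thm:main} to find the exact number of stages for $\R_k$.

Throughout, $X=\two^n$ with $n$ finite, and $H=\F_\HA(X)$. Write $u\sim_0v$ if $m(u)=m(v)$. Write $u\preceq_{j+1}v$ if each point of $\up v$ is $\sim_j$-equivalent to a point of $\up u$. Write $u\sim_{j+1}v$ if $u\preceq_{j+1}v$ and $v\preceq_{j+1}u$. Each $\sim_{j+1}$ refines $\sim_j$.

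For points with finite upsets, $u\preceq_dv$ iff every term of depth at most $d$ that holds at $u$ holds at $v$ (see \cite[Sec.~4.1]{GZ02} or \cite[Sec.~2]{Alm26}). In a finite poset, every upset is a finite union of principal ones. So a locally finite variety $\K$ is $d$-uniform, for $d\ge1$, iff $\preceq_d$ coincides with $\le$ on $\F_\K(\two^n)$ for all $n$. This is the case whenever $\sim_{d-1}$ is equality on all these spaces.

\begin{lemma}\label{lem:depth}
Let $\K$ be locally finite, $Y=\F_\K(X)$, and $W=\F_{\K^+}(X)$. Suppose that $\sim_j$ is equality on $Y$. Then $\sim_{j+4}$ is equality on $W$. If $\K=\R_k$ with $k\ge1$, then $\sim_{j+3}$ is equality on $W$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, $W$ is finite. We first find $i$ such that
\begin{equation}\label{eq:detect}
z\sim_iy,\ z\in W,\ y\in Y\quad\Longrightarrow\quad z=y.
\end{equation}

In general, $i=j+2$ works. If $z\sim_{j+2}y$, then each $u\ge z$ is $\sim_{j+1}$-equivalent to some $y(u)\in Y$, and $y(u)$ is the only point of $Y$ that is $\sim_j$-equivalent to $u$. Hence $\{(u,y(u))\mid u\ge z\}$ is a bisimulation, and $z=y(z)=y$.

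If $\K=\R_k$, then $i=j+1$ works. Let $z\sim_{j+1}y$. If $z\in Y$, then $z=y$. Otherwise, a maximal point of $\up z\setminus Y$ has rank $k+1$, so it lies below two incomparable points of $Y\setminus Y_{k-1}$. Each of them is $\sim_j$-equivalent, and hence equal, to a point of $\up y$. This contradicts $y\in Y_k$.

By \eqref{eq:detect}, $u\sim_{i+1}u'$ implies $\up u\cap Y=\up u'\cap Y$, and so $\lambda(u)=\lambda(u')$. Now let $z\sim_{i+2}z'$. If one of the two points is in $Y$, then $z=z'$. Otherwise, each $u\in\up z\setminus Y$ is $\sim_{i+1}$-equivalent to some $u'\ge z'$, and $u'\notin Y$ by \eqref{eq:detect}. By symmetry, $\lambda[\up z\setminus Y]=\lambda[\up z'\setminus Y]$. Thus $C_z=C_{z'}$, and $z=z'$ by Lemma~\ref{lem:point}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $k\ge1$ and $n\ge2k-1$. There are $u,v\in H_k$ such that $u\sim_{3k-3}v$, $v\notin\up u$, and $\up v\setminus\{v\}\subseteq\up u$.
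\end{lemma}

\begin{proof}
Let $F$ be a finite upset of $H$ with $m[F]\subseteq\up x$. Adding a root labeled $x$ to $F$ and taking the lift, we get a point $e=e(x,F)$ with $m(e)=x$ and $\up e=\{e\}\cup F$. We also use the following observation, which is proved by induction on $i\le j+1$: if $m(a)=m(b)$, and every point strictly above one of $a,b$ is $\sim_j$-equivalent to a point in the upset of the other, then $a\sim_ib$.

Fix a chain $x_0>x_1>\dots>x_{2k-1}$ in $X$. For $l=1,\dots,k$ we construct $u,v\in H_l$ with label $x_{2l-1}$ that satisfy the statement with $l$ in place of $k$. For $l=1$, take $u=e(x_1,\{e(x_0,\varnothing)\})$ and $v=e(x_1,\varnothing)$. Given $u,v$ for $l<k$, put $j=3l-3$ and
\begin{gather*}
y=e(x_{2l},\up u),\qquad z=e(x_{2l},\up u\cup\{v\}),\qquad w=e(x_{2l},\up z\cup\{y\}),\\
u'=e(x_{2l+1},\up w),\qquad v'=e(x_{2l+1},\up z\cup\{y\}).
\end{gather*}
The observation yields in turn $y\sim_{j+1}z$, $w\sim_{j+2}z$, and $u'\sim_{j+3}v'$.

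The point $v$ is above $z$ and $w$ but not above $y$, so $y\ne z,w$. Since $z$ is the only point of $\up z$ with label $x_{2l}$, we get $y\notin\up z$, and so $w\ne z$. Hence $w\in\up u'\setminus\up v'$ and $u'\ne v'$. Comparing labels gives $v'\notin\up u'$, and clearly $\up v'\setminus\{v'\}\subseteq\up u'$.

Finally, $y\in H_l$ because $\up y=\{y\}\cup\up u$. So $\up u'\setminus H_l$ and $\up v'\setminus H_l$ are contained in the chains $\{u',w,z\}$ and $\{v',z\}$, respectively. Thus $u',v'\in H_{l+1}$.
\end{proof}

\begin{theorem}\label{thm:uniform}
For $k\ge1$, the variety $\R_k$ is $(3k-1)$-uniform and is not $(3k-2)$-uniform. Moreover, if $\K$ is any $d$-uniform variety with $d\ge1$, then $\K^+$ is $(d+5)$-uniform.
\end{theorem}

\begin{proof}
In $H_1=\CC(X)$ we have $m[\up C]=C$, so $\sim_1$ is equality on $H_1$. By Lemma~\ref{lem:depth} and induction, $\sim_{3k-2}$ is equality on $H_k$. Hence $\R_k$ is $(3k-1)$-uniform. The points of Lemma~\ref{lem:lower} satisfy $u\preceq_{3k-2}v$ and $u\nleq v$, so $\R_k$ is not $(3k-2)$-uniform.

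If $\K$ is $d$-uniform, then it is locally finite and $\sim_d$ is equality on $\F_\K(X)$. By Lemma~\ref{lem:depth}, $\sim_{d+4}$ is equality on the finite space $\F_{\K^+}(X)$.
\end{proof}

Combining Theorems~\ref{thm:dichotomy} and~\ref{thm:uniform}, we obtain a criterion that requires omitting a single finite algebra.

\begin{corollary}
Every variety of Heyting algebras that omits $T_h^*$, where $h\geq1$, is locally finite and $(3\cdot2^h+3h-4)$-uniform.
\end{corollary}

\begin{thebibliography}{BBMS21}

\bibitem[AGM08]{AGM08} S.~Aguzzoli, B.~Gerla, and V.~Marra, \emph{G\"odel algebras free over finite distributive lattices}, Ann. Pure Appl. Logic \textbf{155} (2008), 183--193.

\bibitem[Alm24]{Alm24} R.~N. Almeida, \emph{Colimits and free constructions of Heyting algebras through Esakia duality}, arXiv:2402.08058.

\bibitem[Alm26]{Alm26} R.~N. Almeida, \emph{Uniform local tabularity in intuitionistic logic}, arXiv:2601.11208.

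\bibitem[Bel86]{Bel86} F.~Bellissima, \emph{Finitely generated free Heyting algebras}, J. Symbolic Logic \textbf{51} (1986), 152--165.

\bibitem[BBMS21]{BBMS21} G.~Bezhanishvili, N.~Bezhanishvili, T.~Moraschini, and M.~Stronkowski, \emph{Profiniteness and representability of spectra of Heyting algebras}, Adv. Math. \textbf{391} (2021), 107959.

\bibitem[Car24]{Car24} L.~Carai, \emph{Free algebras and coproducts in varieties of G\"odel algebras}, arXiv:2406.05480.

\bibitem[CZ97]{CZ97} A.~Chagrov and M.~Zakharyaschev, \emph{Modal logic}, Oxford University Press, 1997.

\bibitem[Esa19]{Esa19} L.~Esakia, \emph{Heyting algebras: Duality theory}, Springer, 2019.

\bibitem[GvG24]{GvG24} M.~Gehrke and S.~van Gool, \emph{Topological duality for distributive lattices: Theory and applications}, Cambridge University Press, 2024.

\bibitem[Ghi92]{Ghi92} S.~Ghilardi, \emph{Free Heyting algebras as bi-Heyting algebras}, C. R. Math. Rep. Acad. Sci. Canada \textbf{14} (1992), 240--244.

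\bibitem[GZ02]{GZ02} S.~Ghilardi and M.~Zawadowski, \emph{Sheaves, games, and model completions}, Kluwer, 2002.

\bibitem[Hos67]{Hos67} T.~Hosoi, \emph{On intermediate logics I}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{14} (1967), 293--312.

\bibitem[K\"oh75]{Koh75} P.~K\"ohler, \emph{Varieties of Brouwerian algebras}, Mitt. Math. Sem. Giessen \textbf{116} (1975).

\bibitem[K\"oh78]{Koh78} P.~K\"ohler, \emph{The semigroup of varieties of Brouwerian semilattices}, Trans. Amer. Math. Soc. \textbf{241} (1978), 331--342.

\bibitem[She78]{She78} V.~B. Shehtman, \emph{Rieger--Nishimura lattices}, Soviet Math. Dokl. \textbf{19} (1978), 1014--1018.

\bibitem[She16]{She16} V.~B. Shehtman, \emph{Bisimulation games and locally tabular logics}, Russian Math. Surveys \textbf{71} (2016), 979--981.

\end{thebibliography}

\end{document}
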